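\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{On the linearity of surface-by-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
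We prove that an extension of a linear group by the fundamental group of a closed hyperbolic surface is linear over $\CC$ whenever its monodromy group has no non-abelian free subgroup. In particular, every surface bundle over a torus of any dimension has a linear fundamental group. For bundles over the circle, this is a case of the recently completed theorem that $3$-manifold groups are linear. The main step is to represent central extensions of Dehn fillings of hyperbolic $2$- and $3$-manifold groups so that the center acts by transvections.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

It is not known whether the fundamental group of a surface bundle is linear whenever that of the base is. Even for bundles over the circle, the answer was obtained only recently. If the monodromy is pseudo-Anosov, linearity follows from Thurston's hyperbolization theorem~\cite{Otal}. Przytycki and Wise~\cite{PW} treated mixed $3$-manifolds, and Liu~\cite{Liu} treated non-positively curved graph manifolds, by showing that their groups are virtually special. The remaining graph manifolds, which include the mapping torus of a Dehn twist~\cite{KL}, were dealt with in 2026 by Wise~\cite{WiseGraph} and by Wu and Ye~\cite{WuYe}. To our knowledge, the next case, that of $4$-manifolds fibering over the $2$-torus, has remained open.

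We settle this case, and that of tori of all dimensions. More generally, we show that an extension of a linear group by a closed hyperbolic surface group is linear if the monodromy group contains no non-abelian free subgroup (Theorem~\ref{thm:main}). Consequently, a surface bundle has a linear fundamental group whenever the fundamental group of the base is virtually polycyclic (Theorem~\ref{thm:bundles}).

The groups in question split as graphs of groups. We follow the method of Shalen~\cite{Shalen}, in which representations of the vertex groups are glued with the help of a transcendental parameter. The closest earlier construction is that of Wise~\cite{WiseGraph}, who represents the vertex groups of a graph manifold by the sum of a surface holonomy and a Heisenberg representation. Two new difficulties appear over a torus of dimension at least~$2$. First, the centers of adjacent vertex groups may have infinite intersection, so a choice made at one vertex constrains the choices at distant vertices. Second, hyperbolic $3$-manifold pieces now occur in groups that are not virtually special, and their cusps have to be matched as well. We deal with both by showing that a cusped hyperbolic group has representations in which finite index subgroups of the cusp groups act by transvections with arbitrarily prescribed parameters (Lemma~\ref{lem:central}). The proof of this relies on theorems of Wise~\cite{WiseBook}, Einstein~\cite{Einstein} and Sun~\cite{Sun} on Dehn fillings, and on the virtual retractions of Haglund and Wise~\cite{HW}.

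We do not remove the condition on the monodromy. Doing so is equivalent to proving that the mapping class group of a once-punctured surface is linear (Proposition~\ref{prop:general}), which is a well-known open problem.

Section~\ref{sec:Prelim} collects the notation and the results we quote. Theorems~\ref{thm:main} and~\ref{thm:bundles} are stated and proved in Section~\ref{sec:Main}. In Section~\ref{sec:Other}, we deduce linearity for all surface bundles over surfaces with Euler characteristic zero and discuss arbitrary monodromy.

\section{Preliminaries}\label{sec:Prelim}

Our references for group cohomology, groups acting on trees and mapping class groups are \cite{Brown}, \cite{Serre} and~\cite{FM}, respectively.

\subsection{Notation and conventions}\label{sec:Notation}
Vector spaces are complex. A \emph{representation} is always finite-dimensional, while a \emph{module} need not be. A group is \emph{linear} if it embeds into some $\GL_n(\CC)$. Linearity passes to subgroups, finite direct products and finite index overgroups. Subgroups of $\GL_n(\CC[x])$ are linear, because the field $\CC(x)$ embeds into~$\CC$. If $P$ is an abelian group, written multiplicatively, $P^n$ is its subgroup of $n$th powers.

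A subgroup of a group is \emph{separable} if it is closed in the profinite topology. Finitely generated subgroups of surface groups are separable~\cite{Scott}. Virtually polycyclic groups are linear, and all their subgroups are separable~\cite{Segal}.

For $u\in V$ and $f\in V^*$, we write $u\otimes f$ for the operator $y\mapsto f(y)u$. A \emph{marked representation} of a group is a triple $(V,u,f)$, where $V$ is a representation, $u\in V$ and $f\in V^*$ are non-zero and invariant, and $f(u)=0$. A homomorphism $z:P\to\CC$ determines the representation
$$
J(z):\quad g\mapsto\begin{pmatrix}1&z(g)\\0&1\end{pmatrix},
$$
which we mark by the first basis vector and the second coordinate function.

Suppose that $(V,u,f)$ is a marked representation of $P$ in which every $g\in P$ acts as $1+z(g)\,u\otimes f$. Choose $u^*\in V$ with $f(u^*)=1$ and a complement $V'$ of $\CC u$ in $\Ker f$. Then
\begin{equation}\label{eq:block}
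V=\langle u,u^*\rangle\oplus V'\simeq J(z)\oplus(\text{trivial representation}),
\end{equation}
and $u$, $f$ correspond to the marking of $J(z)$, the covector being extended by zero.

Edges of trees are oriented. The origin of an edge $e$ is $o(e)$, and the opposite edge is~$\bar e$.

\subsection{Abelian groups of mapping classes}\label{sec:MCG}
Let $S$ be a closed orientable surface of genus at least~$2$. Take a possibly empty family of disjoint annuli in $S$ whose cores are essential and pairwise non-isotopic. Removing their interiors leaves compact connected surfaces of negative Euler characteristic, called \emph{pieces}. Choose a Dehn twist supported in each annulus. For some of the pieces, choose also a homeomorphism that is supported in the piece, fixes its boundary pointwise and represents a pseudo-Anosov class on its interior. These homeomorphisms form a basis of a free abelian group, which embeds into $\Out(\pi_1S)$. We call such a group \emph{standard}.

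\begin{theorem}[\cite{BLM,McCarthy,Ivanov}]\label{thm:standard}
If $H\subset\Out(\pi_1S)$ contains no non-abelian free subgroup, then a finite index subgroup of $H$ is contained in a standard group.
\end{theorem}

Indeed, $H$ is virtually abelian by the Tits alternative. An abelian group of mapping classes acting trivially on $H_1(S,\ZZ/3)$ preserves every curve of its canonical reduction system, with its orientation, and every piece. On each piece, it induces either the trivial group or an infinite cyclic group generated by a pseudo-Anosov class. Finally, a class that is trivial on all pieces is a product of twists about the curves.

\subsection{Cusped groups}\label{sec:Cusped}
By a \emph{cusped group}, we mean the fundamental group $\Lambda$ of a complete, orientable, non-compact hyperbolic manifold of finite volume and of dimension $2$ or~$3$. Its holonomy $\Lambda\to\PSL_2(\CC)$ lifts to a faithful representation $\Lambda\to\SL(L)$, where $L=\CC^2$~\cite{Culler}. A line in $L$ fixed by a parabolic element is called \emph{parabolic}. The stabilizers of the parabolic lines are the \emph{cusp subgroups}. They are free abelian of rank $1$ or~$2$, and their elements act on $L$ as unipotent operators multiplied by~$\pm1$. The orbits of parabolic lines correspond bijectively to the finitely many cusps of the manifold.

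If there is at least one annulus in Section~\ref{sec:MCG}, the fundamental group of every piece is cusped. So is the fundamental group of the mapping torus of a pseudo-Anosov homeomorphism of a piece~\cite{Otal}.

\subsection{Dehn fillings}\label{sec:Fillings}
A group is \emph{virtually compact special} if it has a finite index subgroup that is the fundamental group of a compact special cube complex. We need only the following property of these groups.

\begin{theorem}[\cite{HW}]\label{thm:HW}
A virtually compact special group has a finite index subgroup that is a retract of a finite index subgroup of a finitely generated right-angled Artin group.
\end{theorem}

\begin{theorem}[\cite{WiseBook,Einstein,Sun}]\label{thm:filling}
Let $\Lambda$ be a cusped group, and let $B_1,\ldots,B_b$ represent the conjugacy classes of its cusp subgroups. There are finite index subgroups $N_i\subset B_i$ such that the normal subgroup $K\subset\Lambda$ they generate has the following properties.
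\begin{enumerate}
\item The group $\Lambda/K$ is virtually compact special.
\item The group $K$ is the free product of the subgroups $tN_it^{-1}$, $1\leq i\leq b$, $t\in T_i$, where $T_i$ is a suitable left transversal of $B_iK$ in~$\Lambda$.
\end{enumerate}
\end{theorem}

This combines two statements. The group $\Lambda$ is hyperbolic relative to the $B_i$ and is virtually compact special~\cite{WiseBook}. By the special quotient theorem~\cite{WiseBook,Einstein}, there are finite index subgroups $\dot B_i\subset B_i$ such that (1) holds for all finite index subgroups $N_i\subset\dot B_i$. By the Cohen--Lyndon theorem of~\cite{Sun}, (2) holds as soon as the $N_i$ avoid a certain finite subset of $\Lambda\setminus\{1\}$. The $B_i$ are residually finite, so both conditions can be met.

\subsection{Representative functions}\label{sec:RepFun}
A group $G$ acts on functions $\varphi:G\to\CC$ by $(g\varphi)(h)=\varphi(hg)$. Let $\Rep(G)$ be the algebra of those functions whose translates span a finite-dimensional space, that is, of matrix coefficients of representations. The module $\Rep(G)$ is \emph{locally finite}: it is a union of finite-dimensional submodules.

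For every locally finite $G$-module $M$,
\begin{equation}\label{eq:untwist}
M\otimes\Rep(G)\ \text{ is a direct sum of }\dim M\text{ copies of }\Rep(G).
\end{equation}
To see this, regard elements of $M\otimes\Rep(G)$ as functions $F:G\to M$, so that $(gF)(h)=gF(hg)$. The map sending $F$ to $h\mapsto hF(h)$ is a linear automorphism of $M\otimes\Rep(G)$, and it turns this action into the action by translations alone.

If $G$ is finitely generated, then every $1$-cocycle with values in a locally finite module takes its values in a finite-dimensional submodule, namely the one generated by its values on generators. In this case, we also have
\begin{equation}\label{eq:H1}
H^1(G,\Rep(G))=0.
\end{equation}
Indeed, given a cocycle $\beta$, put $\varphi(h):=\beta(h)(1)$. The cocycle identity gives $\beta(g)=g\varphi-\varphi$, and this formula shows that $\varphi\in\Rep(G)$.

\section{Main Result}\label{sec:Main}

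\begin{theorem}\label{thm:main}
Let $\pi$ be the fundamental group of a closed surface of negative Euler characteristic, and let
$$
\pi\hookrightarrow G\twoheadrightarrow Q
$$
be an extension of groups. If $Q$ is linear and its image in $\Out(\pi)$ contains no non-abelian free subgroup, then $G$ is linear.
\end{theorem}

In particular, this applies to every finitely generated abelian~$Q$. In topological terms, we obtain

\begin{theorem}\label{thm:bundles}
Let $X\to B$ be a fiber bundle whose fiber is a compact connected surface and whose base is a connected manifold with virtually polycyclic fundamental group, for example a torus. Then $\pi_1X$ is linear.
\end{theorem}

\begin{proof}
Since $X$ is a retract of its fiberwise double, we may assume that the fiber $F$ is closed. If $\chi(F)\geq0$, then $\pi_1X$ is virtually polycyclic, hence linear. If $\chi(F)<0$, the image of $\pi_2B$ in $\pi_1F$ is central, hence trivial, and Theorem~\ref{thm:main} applies with $Q=\pi_1B$.
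\end{proof}

Section~\ref{sec:Central} provides the representations of the vertex groups, and Section~\ref{sec:Gluing} explains how to glue them. Theorem~\ref{thm:main} is then proved in Section~\ref{sec:Proof}.

\subsection{Central Lemma}\label{sec:Central}

\begin{lemma}\label{lem:central}
Let $\Lambda$ be a cusped group, let $B_1,\ldots,B_b$ represent the conjugacy classes of its cusp subgroups, and let $z_i:B_i\to\CC$ be arbitrary homomorphisms. There exist a marked representation $(U,u,f)$ of $\Lambda$ and finite index subgroups $N_i\subset B_i$ such that every $g\in N_i$ acts on $U$ as
$$
1+z_i(g)\,u\otimes f.
$$
\end{lemma}

If the $z_i$ extend to a single homomorphism $z:\Lambda\to\CC$, one can take $U=J(z)$. In general, the obstruction to extending them is a central extension of a Dehn filling of~$\Lambda$. We will remove the obstruction by enlarging the coefficients, using the next two propositions.

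\begin{proposition}\label{prop:good}
If $Q$ is virtually compact special, then $H^2(Q,\Rep(Q))=0$.
\end{proposition}

\begin{proof}
Call a group $G$ \emph{good} if $H^2(G,\Rep(G))=0$. By Theorem~\ref{thm:HW}, it suffices to prove three claims.

\emph{If $H\subset G$ has finite index, then $H$ is good if and only if $G$ is.} The characteristic functions of the cosets $Hg$ belong to $\Rep(G)$. Hence, $\Rep(G)$ is the direct sum of the subspaces of functions supported on single cosets. These subspaces are permuted transitively by $G$, and the one supported on $H$ is $\Rep(H)$. So $\Rep(G)$ is induced, and therefore coinduced, from $\Rep(H)$. The claim follows from Shapiro's lemma.

\emph{A retract $H$ of a good group $G$ is good.} Pulling back along the retraction and then restricting to $H$, we get maps
$$
H^2(H,\Rep(H))\to H^2(G,\Rep(G))\to H^2(H,\Rep(H))
$$
whose composition is the identity.

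\emph{A finitely generated right-angled Artin group $G$ is good.} We use induction on the number of standard generators, the trivial group being good. Fix a standard generator. Let $G_1$ be generated by all the other ones, and $G_0\subset G_1$ by those adjacent to it. Then $G$ is an HNN extension of $G_1$ over~$G_0$. For $M:=\Rep(G)$, we have the exact sequence
\begin{equation}\label{eq:MV}
H^1(G_0,M)\to H^2(G,M)\to H^2(G_1,M).
\end{equation}
Let $H$ be $G_0$ or $G_1$, and let $r:G\to H$ be the retraction killing the remaining generators. The maps
$$
M\to M\otimes\Rep(H)\to M,\qquad m\mapsto m\otimes1,\qquad m\otimes\varphi\mapsto m\cdot(\varphi\circ r),
$$
are $H$-equivariant, and their composition is the identity. By~\eqref{eq:untwist}, the $H$-module $M$ is a direct summand of a direct sum of copies of $\Rep(H)$. The cohomology of $H$ commutes with direct sums, since $H$ has a finite classifying space. Thus, the left term of~\eqref{eq:MV} vanishes by~\eqref{eq:H1}, and the right term vanishes by induction.
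\end{proof}

\begin{proposition}\label{prop:extend}
Let $G$ be a finitely generated group and $K\subset G$ a normal subgroup such that $Q:=G/K$ is virtually compact special. Let $W$ be a representation of $Q$, and let $\zeta:K\to W$ be a homomorphism with $\zeta(gkg^{-1})=g\zeta(k)$ for all $g\in G$, $k\in K$. Then there exist a representation $E\supset W$ of $Q$ and a representation of $G$ on $E\oplus\CC$ of the form
$$
g(y,t)=(gy+t\beta(g),\,t),\qquad\text{where }\beta|_K=\zeta.
$$
\end{proposition}

\begin{proof}
Embed $W$ into $M:=W\otimes\Rep(Q)$ by $w\mapsto w\otimes1$. By~\eqref{eq:untwist} and Proposition~\ref{prop:good}, $H^2(Q,M)=0$. Since $K$ acts trivially on $M$, the inflation--restriction sequence gives the exact sequence
$$
H^1(G,M)\to\Hom(K,M)^Q\to H^2(Q,M).
$$
Hence, $\zeta$ extends to a cocycle $\beta:G\to M$. Take for $E$ a finite-dimensional submodule of $M$ containing $W$ and the values of~$\beta$. The cocycle identity says that the displayed formula defines an action.
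\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:central}]
Take $N_i$, $K$ and $T_i$ from Theorem~\ref{thm:filling}. By part (2) of that theorem, there is a homomorphism $\zeta:K\to\CC$ with
$$
\zeta(tgt^{-1})=z_i(g),\qquad g\in N_i,\ t\in T_i.
$$
For each $i$, any $\lambda\in\Lambda$ can be written as $kth$ with $k\in K$, $t\in T_i$ and $h\in B_i$. Since $B_i$ is abelian, for $g\in N_i$ we get
$$
\zeta(\lambda g\lambda^{-1})=\zeta(k\,tgt^{-1}k^{-1})=z_i(g).
$$
The elements $\lambda g\lambda^{-1}$ generate $K$, so $\zeta$ is invariant under conjugation by~$\Lambda$.

Apply Proposition~\ref{prop:extend} to the trivial representation $W=\CC$. Set $U:=E\oplus\CC$ and $u:=(1,0)\in W\oplus 0$, and let $f$ be the projection onto the last summand. Then $(U,u,f)$ is a marked representation, and every $k\in K$ acts as $1+\zeta(k)\,u\otimes f$.
\end{proof}

\begin{remark}
The representation $U$ preserves the flag $\CC u\subset E\subset U$, and the class of the central extension determined by $\zeta$ is, up to sign, the cup product of two $1$-cocycles with values in $E/\CC u$ and in its dual. This way of representing a central extension given by a cup product appears in~\cite[Section 4.3]{Minchenko}. Proposition~\ref{prop:good} guarantees that suitable cocycles exist. It is the degree~$2$ part of algebraic goodness in the sense of~\cite{KPT}.
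\end{remark}

\subsection{Gluing along a tree}\label{sec:Gluing}
Let a group $N$ act on a tree without inversions. An \emph{equivariant family} of spaces consists of finite-dimensional spaces $V_v$, one for each vertex, and of linear maps $g:V_v\to V_{gv}$, $g\in N$, that define an action on their disjoint union. Such a family is obtained by choosing a representation of the stabilizer of one vertex in each orbit. The next lemma is a variant of the argument of~\cite{Shalen}.

\begin{lemma}\label{lem:gluing}
Let $(V_v)$ be an equivariant family. Suppose that to each edge $e$ there are assigned, equivariantly, an isomorphism $\theta_e:V_{o(e)}\to V_{o(\bar e)}$ and non-zero elements $u_e\in V_{o(e)}$, $f_e\in V_{o(e)}^*$ such that
\begin{enumerate}
\item $\theta_{\bar e}=\theta_e^{-1}$, $\ \theta_eu_e=u_{\bar e}$ and $f_{\bar e}\circ\theta_e=f_e$;
\item if $o(e)=o(e')$, then $f_{e'}(u_e)=0$ exactly when $e=e'$.
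\end{enumerate}
Then, for every vertex $v$, there is a homomorphism $\varrho:N\to\GL(V_v\otimes\CC[x])$ whose kernel consists of the elements that fix $v$ and act trivially on~$V_v$.
\end{lemma}

\begin{proof}
As there are no inversions, we can choose $N$-invariant signs $\epsilon(e)=\pm1$ with $\epsilon(\bar e)=-\epsilon(e)$. Extend scalars to $\CC[x]$ and put
$$
\Theta_e:=\theta_e\circ(1+\epsilon(e)\,x\,u_e\otimes f_e)=\theta_e+\epsilon(e)\,x\,u_{\bar e}\otimes f_e.
$$
By (1) and the equality $f_e(u_e)=0$, we have $\Theta_{\bar e}\Theta_e=1$. Therefore, the composition $\Theta_{w',w}$ of these maps along a path from $w$ to $w'$ does not depend on the path. By equivariance, $g\circ\Theta_{w',w}=\Theta_{gw',gw}\circ g$. It follows that
$$
\varrho(g):=\Theta_{v,gv}\circ g
$$
is a homomorphism. On the stabilizer of $v$, it is the given action on~$V_v$.

Suppose that $gv\neq v$, and let $e_1,\ldots,e_n$ be the reduced path from $gv$ to~$v$. The coefficient of $x^n$ in $\Theta_{v,gv}=\Theta_{e_n}\cdots\Theta_{e_1}$ is
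$$
\pm\Bigl(\prod_{i=1}^{n-1}f_{e_{i+1}}(u_{\bar e_i})\Bigr)\,u_{\bar e_n}\otimes f_{e_1}.
$$
The edges $e_{i+1}$ and $\bar e_i$ are distinct and have the same origin, so this coefficient is non-zero by~(2). Since $n\geq1$, we conclude that $\varrho(g)\neq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:Proof}
The center of $\pi$ is trivial, so $G$ embeds into $\widetilde H\times Q$, where $\widetilde H$ is the image of $G$ in $\Aut(\pi)$. We have to show that $\widetilde H$ is linear, knowing that $\widetilde H/\pi$ contains no non-abelian free subgroup.

Choose a characteristic finite index subgroup $\pi^+\subset\pi$ that corresponds to an orientable cover. Its centralizer in $\pi$ is trivial, so the restriction map $\Aut(\pi)\to\Aut(\pi^+)$ is injective. The group $\widetilde H/\pi^+$ contains no non-abelian free subgroup either. Thus, we may assume that $\pi=\pi_1S$ with $S$ orientable. By Theorem~\ref{thm:standard}, it now suffices to prove that the preimage $\Gamma\subset\Aut(\pi)$ of a standard group $A$ is linear. Let $p:\Gamma\to A$ be the projection.

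Since $A$ is a group of homeomorphisms, $\Gamma$ is the fundamental group of the bundle
$$
X:=\bigl(S\times(A\otimes\RR)\bigr)/A
$$
over the torus $(A\otimes\RR)/A$. If the family of annuli defining $A$ is empty, $X$ is a closed hyperbolic manifold of dimension $2$ or~$3$, and we are done. Suppose that the family is not empty.

The decomposition of $S$ into pieces and annuli decomposes $X$ into subbundles. The subbundle corresponding to an annulus is homotopy equivalent to each of its two boundary components. The subbundle corresponding to a piece $S'$ is $M\times(A'\otimes\RR)/A'$. Here, $A'\subset A$ is generated by the basis elements that are the identity on $S'$, and $M$ is either $S'$ or the mapping torus of the pseudo-Anosov homeomorphism chosen on~$S'$. All boundary components are $\pi_1$-injective. Consequently, $\Gamma$ acts on a tree $\T$ without inversions and with finitely many orbits of edges, and for every vertex $v$ the following holds.
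\begin{enumerate}
\item[(a)] The stabilizer of $v$ is $\Gamma_v=\Lambda_v\times Z_v$, where $\Lambda_v$ is a cusped group and $Z_v$ is the center of~$\Gamma_v$. The map $p$ is injective on~$Z_v$.
\item[(b)] The edges with origin $v$ are in equivariant bijection with the parabolic lines of~$\Lambda_v$. In particular, the stabilizer $\Gamma_e$ of such an edge is the product of a cusp subgroup and~$Z_v$. It is finitely generated free abelian, and $\Gamma_e\cap\pi$ is infinite cyclic.
\end{enumerate}

The representations we construct will match only on finite index subgroups of the edge groups. The following fact makes this harmless.

\begin{proposition}\label{prop:deep}
For every $n\geq1$, there is a finite index normal subgroup $N\subset\Gamma$ such that $N\cap\Gamma_e\subset\Gamma_e^n$ for all edges~$e$.
\end{proposition}

\begin{proof}
As there are finitely many orbits of edges, it is enough to consider one edge~$e$. Let $c$ generate $\Gamma_e\cap\pi$. Since $\langle c^n\rangle$ is separable in $\pi$, there is a characteristic finite index subgroup $\pi'\subset\pi$ with $\pi'\cap\langle c\rangle\subset\langle c^n\rangle$. Then $\pi'\cap\Gamma_e\subset\Gamma_e^n$. Hence, the finitely many cosets of $\Gamma_e^n$ in $\Gamma_e$ have disjoint images in $\Gamma/\pi'$. This group is virtually polycyclic, so the image of $\Gamma_e^n$ is separable in it. Therefore, the cosets have disjoint images in some finite quotient of~$\Gamma$. Let $N$ be its kernel.
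\end{proof}

Let $(L_v)$ be the $\Gamma$-equivariant family of planes given by the representations of Section~\ref{sec:Cusped}, with $Z_v$ acting trivially. For every edge $e$, choose a non-zero nilpotent operator $\nu_e$ on $L_{o(e)}$ whose kernel is the parabolic line of~$e$. This can be done $\Gamma$-equivariantly, because $\Gamma_e$ commutes with such an operator. An element $g\in\Gamma_e$ acts on $L_{o(e)}$ as
\begin{equation}\label{eq:L}
\pm(1+z_e(g)\nu_e),
\end{equation}
where $z_e:\Gamma_e\to\CC$ is a homomorphism that vanishes on~$Z_{o(e)}$. Thus, the group $\Gamma_e=\Gamma_{\bar e}$ carries two homomorphisms, $z_e$ and~$z_{\bar e}$. Our task is to add summands to the $L_v$ so that both of them occur at both ends of~$e$.

Let $\E$ be the finite set of $\Gamma$-orbits of edges, and let $[e]\in\E$ be the orbit of~$e$. Note that $[e]\neq[\bar e]$.

\begin{proposition}\label{prop:match}
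There are homomorphisms $s_\omega:\Gamma\to\CC$ and $y_{e,\omega}:\Gamma_e\to\CC$, for $\omega\in\E$ and all edges $e$, such that $y_{e,\omega}$ depends on $e$ equivariantly and
\begin{enumerate}
\item $y_{e,\omega}=s_\omega$ on $Z_{o(e)}$;
\item $y_{e,[e]}=z_{\bar e}$, $\ y_{e,[\bar e]}=y_{\bar e,[e]}$, and $y_{e,\omega}=y_{\bar e,\omega}$ for $\omega\neq[e],[\bar e]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take one edge $e$ in each orbit. Since $p$ is injective on $Z_{o(e)}$ and $\CC$ is divisible, there is a homomorphism $s_{[e]}:\Gamma\to\CC$, factoring through $p$, such that
\begin{equation}\label{eq:s}
s_{[e]}=z_{\bar e}\quad\text{on } Z_{o(e)}.
\end{equation}
By equivariance, \eqref{eq:s} then holds for all edges. Define homomorphisms on $\Gamma_e$ by
$$
y_{e,\omega}:=
\begin{cases}
z_{\bar e}&\text{if }\omega=[e],\\
s_{[e]}+s_{[\bar e]}-z_e-z_{\bar e}&\text{if }\omega=[\bar e],\\
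s_\omega&\text{otherwise.}
\end{cases}
$$
Property (1) follows from~\eqref{eq:s} and the vanishing of $z_e$ on~$Z_{o(e)}$. Property (2) holds because the second and third expressions do not change when $e$ and $\bar e$ are interchanged.
\end{proof}

Fix $\omega\in\E$ and a vertex~$v$. Let $e_1,\ldots,e_b$ represent the $\Gamma_v$-orbits of edges with origin~$v$. Apply Lemma~\ref{lem:central} to $\Lambda_v$ and the restrictions of $y_{e_i,\omega}$ to the cusp subgroups $\Gamma_{e_i}\cap\Lambda_v$. We get a marked representation $(U_{v,\omega},u_{v,\omega},f_{v,\omega})$ of~$\Lambda_v$. The operator $u_{v,\omega}\otimes f_{v,\omega}$ has square zero and commutes with~$\Lambda_v$. So we can extend this marked representation to $\Gamma_v$ by letting $g\in Z_v$ act as $1+s_\omega(g)\,u_{v,\omega}\otimes f_{v,\omega}$.

Doing this for one vertex in each orbit, we obtain $\Gamma$-equivariant families of marked representations. By Proposition~\ref{prop:match}(1) and the finiteness of $\E$, there is an even $n$ such that, for all $\omega$ and all edges $e$ with $v=o(e)$, every $g\in\Gamma_e^n$ acts on $U_{v,\omega}$ as
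\begin{equation}\label{eq:U}
1+y_{e,\omega}(g)\,u_{v,\omega}\otimes f_{v,\omega}.
\end{equation}
Since $n$ is even, the sign in~\eqref{eq:L} is $+$ for such~$g$. Take $N$ from Proposition~\ref{prop:deep} for this $n$, and put
$$
V_v:=L_v\oplus\bigoplus_{\omega\in\E}U_{v,\omega}\oplus I_v.
$$
Here, the $I_v$ are trivial representations, chosen so that all $V_v$ have the same dimension. Covectors on a summand will be extended to $V_v$ by zero.

We now construct the data of Lemma~\ref{lem:gluing} for the action of $N$ on~$\T$. Let $e$ be an edge, with $v=o(e)$ and $w=o(\bar e)$. Write $\nu_e=a_e\otimes\alpha_e$ and $\nu_{\bar e}=a_{\bar e}\otimes\alpha_{\bar e}$. Thus, $\CC a_e$ and $\Ker\alpha_e\subset L_v$ both equal the parabolic line of~$e$. By \eqref{eq:block}, \eqref{eq:L}, \eqref{eq:U} and Proposition~\ref{prop:match}(2), the representations $V_v$ and $V_w$ of $N\cap\Gamma_e$ are direct sums of a trivial representation and of the marked blocks listed below.
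$$
\begin{array}{l|c|c}
\text{block}&\text{in }V_v\text{, it lies in}&\text{in }V_w\text{, it lies in}\\ \hline
J(z_e)&L_v&U_{w,[\bar e]}\\
J(z_{\bar e})&U_{v,[e]}&L_w\\
J(y_{e,[\bar e]})&U_{v,[\bar e]}&U_{w,[e]}\\
J(y_{e,\omega}),\ \omega\neq[e],[\bar e]&U_{v,\omega}&U_{w,\omega}
\end{array}
$$
The blocks $L_v$ and $L_w$ are marked by $(a_e,\alpha_e)$ and $(a_{\bar e},\alpha_{\bar e})$. The two trivial complements have the same dimension. Let $\theta_e:V_v\to V_w$ be an isomorphism of representations of $N\cap\Gamma_e$ that identifies the two blocks in each row, respecting the markings, and identifies the trivial complements. Set $\theta_{\bar e}:=\theta_e^{-1}$ and
\begin{align*}
u_e&:=a_e+u_{v,[e]},& f_e&:=\alpha_e+f_{v,[e]},\\
u_{\bar e}&:=a_{\bar e}+u_{w,[\bar e]},& f_{\bar e}&:=\alpha_{\bar e}+f_{w,[\bar e]}.
\end{align*}
The first two rows of the table show that $\theta_eu_e=u_{\bar e}$ and $f_{\bar e}\circ\theta_e=f_e$.

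These data are invariant under $N\cap\Gamma_e$. We choose them for one pair $\{e,\bar e\}$ in each $N$-orbit of such pairs and extend them by $N$-equivariance. Then condition (1) of Lemma~\ref{lem:gluing} holds, and $u_e$, $f_e$ have the form displayed above for every edge.

Let $e$ and $e'$ have the same origin~$v$. For all $\omega,\omega'\in\E$, equal or not, we have $f_{v,\omega'}(u_{v,\omega})=0$. Hence,
$$
f_{e'}(u_e)=\alpha_{e'}(a_e).
$$
This vanishes exactly when $e$ and $e'$ have the same parabolic line, which by (b) means that $e=e'$. So condition (2) holds as well.

Fix a vertex~$v$. Lemma~\ref{lem:gluing} gives a homomorphism $\varrho$ from $N$ to a linear group whose kernel lies in $\Gamma_v$ and acts trivially on~$L_v$. Therefore, $\Ker\varrho\subset Z_v$. By (a), the homomorphism $(\varrho,p)$ is injective on~$N$. Since $A$ is linear, so is $N$, and hence so is~$\Gamma$. This proves Theorem~\ref{thm:main}.\qed

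\begin{remark}
The proof gives no explicit bound on the dimension, which depends on the fillings in Theorem~\ref{thm:filling}. It also uses the transcendence of $x$, so it does not provide faithful representations over number fields.
\end{remark}

\section{Bundles over other bases}\label{sec:Other}

\subsection{Surface bundles over surfaces}
Proposition~\ref{prop:extend} also applies to torus bundles over hyperbolic surfaces. Together with Theorem~\ref{thm:bundles}, this gives the following statement in dimension~$4$.

\begin{corollary}\label{cor:four}
Let $X$ be a bundle whose base $B$ and fiber $F$ are closed connected surfaces. Then $\pi_1X$ is linear, except possibly when $\chi(B)<0$, $\chi(F)<0$ and the monodromy group contains a non-abelian free subgroup. In particular, $\pi_1X$ is linear if $\chi(X)=0$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:bundles}, only the case $\chi(B)<0\leq\chi(F)$ remains. Passing to a double cover of $X$ if necessary, we may assume that $F$ is orientable. If $F$ is a sphere, then $\pi_1X=\pi_1B$. If $F$ is a torus, then $K:=\pi_1F\simeq\ZZ^2$ is normal in $\pi_1X$, and the quotient $\pi_1B$ is virtually compact special. Proposition~\ref{prop:extend}, applied to the inclusion $K\to K\otimes\CC$, yields a representation of $\pi_1X$ that is faithful on~$K$. Its sum with a faithful representation of $\pi_1B$ is faithful.
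\end{proof}

\subsection{Arbitrary monodromy}
For a closed orientable surface $S$ of genus at least $2$, the group $\Aut(\pi_1S)$ is the extended mapping class group of $S$ with one puncture~\cite{FM}. The following elementary observation shows what it would take to drop the condition on the monodromy in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:general}
For $\pi=\pi_1S$, the following are equivalent:
\begin{enumerate}
\item $\Aut(\pi)$ is linear;
\item for every extension $\pi\hookrightarrow G\twoheadrightarrow Q$ with $Q$ linear, $G$ is linear;
\item for every such extension with $Q$ free of finite rank, $G$ is linear.
\end{enumerate}
\end{proposition}

\begin{proof}
The embedding $G\to\Aut(\pi)\times Q$ shows that (1) implies (2), and (3) is a special case of~(2). Assume (3). Choose a free group $Q$ of finite rank that surjects onto $\Aut(\pi)$, and embed $G:=\pi\rtimes Q$ into $\GL_n(\CC)$. The group $G$ acts by conjugation on the linear span of $\pi$ in the matrix algebra. The kernel of this action is the centralizer of $\pi$, so its image is isomorphic to $\Aut(\pi)$.
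\end{proof}

\end{document}
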